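\documentclass[final,1p,times]{elsarticle}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Zc}{\operatorname{Z}}
\newcommand{\Op}{\operatorname{O}}

\journal{}

\begin{document}

\begin{frontmatter}

\title{$p$-central action of arbitrary height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a group of automorphisms of a finite $p$-group $G$. Guerboussa proved that if $A$ acts $p$-centrally on $\gamma_p(G,A)$, then $A$ and $[G,A]$ have the same exponent, and in both groups the elements of order dividing $p^i$ form a subgroup. We treat every term $\gamma_k(G,A)$, and we only ask its elements of order dividing $p^s$ to lie in the $j$th centre of the normal closure of $A$. For $j<s(p-1)$ we obtain the best possible bounds for the exponents of the omega subgroups of $A$ and $[G,A]$, for the ratio of $\exp A$ and $\exp[G,A]$ in both directions, and for the nilpotency class of $[G,A]A$. For $j\geq s(p-1)$ only the upper bound on $\exp A/\exp[G,A]$ survives, and we find its exact value when $s=1$. In particular, Guerboussa's conclusions hold precisely when $k+j\leq p+1$ and $j<s(p-1)$.
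\end{abstract}

\end{frontmatter}

\section{Introduction}

Let $p$ be a prime and let $A$ be a group of automorphisms of a finite group $G$. We work in the semidirect product $GA$, and we write
\[
H=[G,A],\qquad K=HA,
\]
so that $K$ is the normal closure of $A$ in $GA$. As in \cite{Gue}, we have $\gamma_1(G,A)=G$, and $\gamma_{k+1}(G,A)$ is the normal closure of $[\gamma_k(G,A),A]$ in $G$. The action on an invariant subgroup $N$ is called $p$-central when the elements of $N$ of order $p$, and also those of order $4$ if $p=2$, are fixed by $A$.

Let $k\geq2$ and $j,s\geq1$ be integers. We say that the action has \emph{type $(k,j,s)$} if
\[
[\Omega_s(\gamma_k(G,A)),{}_jK]=1 ,
\]
and we call $j$ the height. For $j=1$ this means that $A$ centralizes $\Omega_s(\gamma_k(G,A))$. So a $p$-central action on $\gamma_k(G,A)$ is an action of type $(k,1,1)$ for odd $p$, and of type $(k,1,2)$ for $p=2$. Throughout the paper we put
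\[
c=k+j-1,\qquad r=\Big\lfloor\frac{c-2}{p-1}\Big\rfloor,\qquad \ell=\lfloor\log_p(c-1)\rfloor .
\]

Isaacs \cite{Isa} showed that if $A$ is cyclic and acts $p$-centrally on $H$ for every prime $p$, then $H$ is nilpotent of exponent dividing $|A|$. Guerboussa \cite[Theorem 1.1]{Gue} considered an arbitrary $A$ acting $p$-centrally on $\gamma_p(G,A)$, where $G$ is a $p$-group. He proved that $\Omega_i(H)$ and $\Omega_i(A)$ have exponent at most $p^i$, that $\exp H=\exp A$, and that $A$ and $H$ have class at most $n+p-2$, where $p^n=\exp A$. He also observed that the equality of exponents fails for $\gamma_{p+1}(G,A)$. Our main result extends the four parts of his theorem to every $k$, and to every height at which such an extension exists.

\begin{thm}\label{main1}
Let $G$ be a finite $p$-group, or more generally a finite group with $\Op_{p'}(G)=1$. Suppose that the action of $A\leq\Aut(G)$ has type $(k,j,s)$, where $j<s(p-1)$. Then $K$ is a $p$-group, and for all positive integers $i$ and $n$,
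\begin{description}
\item[(i)] $\exp\Omega_i(H)\leq p^{i+r}$;
\item[(ii)] $\exp\Omega_i(A)\leq p^{i+r}$;
\item[(iii)] $p^{-\ell}\exp A\leq\exp H\leq p^{r}\exp A$;
\item[(iv)] if $A$ is generated by elements of order dividing $p^n$, and $h=\lceil n/s\rceil$, then the class of $K$, and hence that of $A$ and of $H$, is at most
\[
\lambda=k-2+hj+\max\{0,\ j-(hs-n+1)(p-1)\}.
\]
\end{description}
\end{thm}

For $j\leq p-1$ the last bound is simply $\lambda=k-2+j\lceil n/s\rceil$. Guerboussa's theorem is the case $k=p$, $j=1$, where $r=\ell=0$; for $p=2$ his bound $n$ on the class drops to $\lceil n/2\rceil$.

Neither the bounds nor the range of $j$ can be improved, for any choice of the parameters.

\begin{thm}\label{main2}
Consider the actions of type $(k,j,s)$ of finite $p$-groups on finite $p$-groups.
\begin{description}
\item[(i)] If $j<s(p-1)$, then each of the five inequalities in Theorem \ref{main1} is an equality for one of these actions, whatever $i$ and $n$ are. The value $\lambda$ occurs as the class of $A$, and as the class of $K$ with $A$ cyclic. If $k\geq3$ or $j\leq p-1$, it also occurs as the class of $H$ with $A$ cyclic.
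\item[(ii)] If $j\geq s(p-1)$, then each of the following can be arbitrarily large: the exponent and class of $\Omega_{s+1}(H)$, with $|A|\leq p^{s+1}$; the exponent and class of $A$, with $A=\Omega_1(A)$; and the exponent of $H$, with $|A|=p$.
\end{description}
\end{thm}

Since $r=0$ and $\ell=0$ are both equivalent to $c\leq p$, the two theorems give the exact range of the regular behaviour found in \cite{Gue}.

\begin{cor}\label{cor1}
Each of the statements ``$\exp\Omega_i(H)\leq p^i$ for all $i$'', ``$\exp\Omega_i(A)\leq p^i$ for all $i$'' and ``$\exp H=\exp A$'' holds for all actions of type $(k,j,s)$ on finite $p$-groups if and only if $k+j\leq p+1$ and $j<s(p-1)$.
\end{cor}

Our argument also applies to a single group.

\begin{cor}\label{cor2}
Let $P$ be a finite $p$-group with $\Omega_s(\gamma_k(P))\leq\Zc_j(P)$, where $j<s(p-1)$ and $k=1$ is allowed. Then
\[
\exp\Omega_i(P)\leq p^{\,i+\lfloor (k+j-2)/(p-1)\rfloor}\quad\text{for all } i\geq1 .
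\]
If $k\geq2$ and $k+j\leq p+1$, then $\exp P'=\exp P/\Zc(P)$.
\end{cor}

The inequality $\exp\Omega_i(P)\leq p^i$ was obtained by Xu \cite{Xu} for odd $p$, $k=p-1$ and $j=1$. Gonz\'alez-S\'anchez and Weigel \cite[Theorem B]{GW}, from whom we borrow the word height, proved it for $k=1$ when $j\leq p-2$, or $j=p-1$ and $s\geq2$. The first part of Corollary \ref{cor2} may be viewed as a dual of the main theorem of Fern\'andez-Alcober, Gonz\'alez-S\'anchez and Jaikin-Zapirain \cite{FGJ}, who obtain a bound of the same shape from a hypothesis of powerful type. The second part extends \cite[Corollary 1.2]{Gue}, which in turn generalizes results of Laffey and Xu. Theorem \ref{main2} makes no claim about the action of a group on itself, where more can be true. For instance, Xing and Zheng \cite{XZ} prove that $\exp P'$ divides $\exp P/\Zc(P)$ when $p$ is odd and $P$ has class at most $2p-1$.

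Theorem \ref{main1} also gives a common extension of the results of Isaacs and Guerboussa to all finite groups.

\begin{cor}\label{cor3}
Let $G$ be a finite group and $A\leq\Aut(G)$. Suppose that for each prime $p$ dividing $|G|$ the action has some type $(k,j,s)$, depending on $p$, with $j<s(p-1)$. Then $A$ and $H$ are nilpotent, and their Sylow $p$-subgroups satisfy (i)--(iv) of Theorem \ref{main1}.
\end{cor}

One inequality of Theorem \ref{main1} is missing from Theorem \ref{main2} (ii), namely the bound on $\exp A$ in terms of $\exp H$. It persists at every height, but the constant may change.

\begin{thm}\label{main3}
Let $A$ be a $p$-group of automorphisms of a finite $p$-group $G$, and suppose that the action has type $(k,j,1)$, with $j$ arbitrary. Let $\mu$ be the largest integer such that $p^\mu<k+j-1$ or $p^\mu-p^{\mu-1}\leq j$. Then
\[
\exp A\leq p^{\mu}\exp H ,
\]
and equality occurs for all $p$, $k$ and $j$.
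\end{thm}

The inequality $p^\mu-p^{\mu-1}\leq j$ is the one that appears in Khukhro's bound \cite{Khu} for the $p$-length of a $p$-soluble group whose Sylow $p$-subgroup is $p$-central of height $j$. We always have $\ell\leq\mu\leq\ell+1$. Hence for $s\geq2$ and $j\geq s(p-1)$ the optimal constant is $p^\ell$ or $p^{\ell+1}$. Proposition \ref{P2} often decides between them, but we have not done so in general. Nor have we decided whether $H$ alone can have class $\lambda$ when $k=2$ and $j\geq p$.

As for notation, $\Omega_i(N)$ is generated by the elements of $N$ of order dividing $p^i$, the subgroup $N^{p^u}$ is generated by the $p^u$th powers, and $N^{\times t}$ is the direct product of $t$ copies of $N$. Commutators are left normed, and $\nu$ denotes the $p$-adic valuation.

Section 2 contains the proofs of all the upper bounds and of Corollaries \ref{cor2} and \ref{cor3}. Section 3 contains the examples, which prove Theorem \ref{main2} and complete the proof of Theorem \ref{main3}.

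\section{$p$-central action of height $j$ on $p$-groups}

We begin by expressing the series $\gamma_k(G,A)$ in terms of $K$, and by reducing to $p$-groups.

\begin{lemma}\label{L0}
Let $G$ be a finite group and $A\leq\Aut(G)$.
\begin{enumerate}
\item $\gamma_{m+1}(G,A)=[G,{}_mK]$ for all $m\geq0$.
\item If $\Op_{p'}(G)=1$ and the action has type $(k,j,s)$, with $s\geq2$ when $p=2$, then $K$ is a $p$-group.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $N\leq G$ be normal in $GA$. The normal closure of $[N,A]$ in $G$ is normal in $GA$ and lies in $[N,K]$. Modulo it, every conjugate of $A$ centralizes $N$. So it equals $[N,K]$, and the claim follows by induction.

2. Put $N=\gamma_k(G,A)$, a subgroup of $K$. The group $\Omega_s(N)$ is nilpotent and generated by $p$-elements, so it is a $p$-group. A $p'$-element $y$ of $K$ stabilizes the chain of the subgroups $[\Omega_s(N),{}_iK]$, and so centralizes $\Omega_s(N)$. Now a $p'$-automorphism of a $p$-group which acts $p$-centrally is trivial \cite[Satz IV.5.12]{Hup}. Hence $y$ centralizes each $p$-subgroup of $N$ that it normalizes. By Frobenius' theorem $N$ has a normal $p$-complement, and this lies in $\Op_{p'}(G)=1$.

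Thus $N$ and $K/\operatorname{C}_K(N)$ are $p$-groups, and therefore $[G,{}_mK]=1$ for large $m$. It follows that $H$ is a nilpotent normal subgroup of $G$, hence a $p$-group, and that each $p'$-element $a$ of $A$ centralizes $H$. If $a$ has order $t$, then $[g,a]^t=[g,a^t]=1$ for all $g\in G$, so $a=1$.
\end{proof}

We use the Hall--Petrescu formula \cite[Satz III.9.4]{Hup} in the following standard form. For elements $x,y$ of a group, put $L=\langle x,y\rangle$ and $M=\langle x,[x,y]\rangle$. Then for $u\geq0$,
\begin{align}
(xy)^{p^u}&\equiv x^{p^u}y^{p^u} &&\mathrm{mod}\ \ \gamma_2(L)^{p^u}\textstyle\prod_{t=1}^u\gamma_{p^t}(L)^{p^{u-t}},\label{H1}\\
[x^{p^u},y]&\equiv[x,y]^{p^u} &&\mathrm{mod}\ \ \gamma_2(M)^{p^u}\textstyle\prod_{t=1}^u\gamma_{p^t}(M)^{p^{u-t}}.\label{H2}
\end{align}

In the general statements below, $K$ may be any finite $p$-group and $W$ any normal subgroup of $K$. Put $W_1=W$ and $W_{m+1}=[W_m,K]$. Then $W_m\leq\gamma_m(K)$ and $[W_m,\gamma_i(K)]\leq W_{m+i}$, so $[W_m,W_i]\leq W_{m+i}$. Fix an integer $q\geq1$, and for $m\geq1$, $u\geq0$ define
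\[
E(m,u)=\prod_{t=0}^{u}W_{m+tq}^{\,p^{u-t}},\qquad R(m,u)=E(m+1,u)\,E(m+q,u-1),
\]
with the convention $E(m,-1)=1$. These are normal subgroups of $K$. The group $E(m,u)$ decreases when $m$ or $u\geq0$ increases, and
\[
E(m,0)=W_m,\qquad E(m,u)=W_m^{p^u}E(m+q,u-1)=W_m^{p^u}R(m,u).
\]
Trading one $p$th power for $q$ commutators is the idea behind the potent filtrations of \cite{FGJ} and the series in \cite[Section 2]{GW}. The reverse inductions below are modelled on the proof of \cite[Theorem B]{GW}.

\begin{lemma}\label{L1}
Let $q\leq m(p-1)$ and $u\geq0$. Then
\begin{enumerate}
\item the map $x\mapsto x^{p^u}R(m,u)$ is a homomorphism from $W_m$ to $K/R(m,u)$;
\item $[E(m,u),K]=E(m+1,u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $2m\geq m+1$ and $mp^t\geq m+tm(p-1)\geq m+tq$.

1. If $x,y\in W_m$, then $\gamma_i(L)\leq W_{im}$. So the modulus in \eqref{H1} lies in $R(m,u)$.

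2. The claim is clear when $u=0$ or $W_m=1$. We use induction on $u$ and, for fixed $u$, reverse induction on $m$. Put $S=R(m+1,u)$. The induction hypotheses give $S=[R(m,u),K]$, so both sides of the claimed equality contain $S$.

Let $x$ range over $W_m$ and $y$ over $K$. Modulo $S$, the left side is the normal closure of the elements $[x^{p^u},y]$. By part 1 for $m+1$, the right side is generated modulo $S$ by the elements $[x,y]^{p^u}$. Finally $\gamma_i(M)\leq W_{im+1}$ for $i\geq2$, so \eqref{H2} gives $[x^{p^u},y]\equiv[x,y]^{p^u}$ modulo $S$.
\end{proof}

The hypothesis on the elements of small order enters through the next lemma.

\begin{lemma}\label{L2}
Let $q\leq m(p-1)$ and $[\Omega_s(W_m),{}_jK]=1$. If $u\geq0$ and $E(m,u+s)=1$, then $E(m+j,u)=1$. In particular, if $E(m,hs)=1$, then $W_{m+hj}=1$.
\end{lemma}

\begin{proof}
The group $E(m,u)$ is generated by the elements $x^{p^{u-t}}$ with $x\in W_{m+tq}$ and $0\leq t\leq u$. Their $p^s$th powers lie in $E(m,u+s)=1$. Hence $E(m,u)\leq\Omega_s(W_m)$, and Lemma \ref{L1} gives $E(m+j,u)=[E(m,u),{}_jK]=1$. For the last statement, apply this $h$ times.
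\end{proof}

Let us say that $W$ \emph{descends from $n$}, where $n\geq1$, if
\[
E(m,u)=E(m+q,u-1)\quad\text{for all } m\geq1 \text{ and } u\geq n .
\]
This is obviously true when $\exp W\leq p^n$. The following is the key step.

\begin{prop}\label{P1}
Suppose that $W$ descends from $n$, and that $[\Omega_s(W_{m_0}),{}_jK]=1$, where $q\leq m_0(p-1)$ and $j<sq$. Then $E(m_0+j,n-1)=1$.
\end{prop}

\begin{proof}
We show by reverse induction that $E(m+j,n-1)=1$ for all $m\geq m_0$. This holds for large $m$. If it holds for $m+1$, then, descending $s$ times and using $sq\geq j+1$, we get
\[
E(m,n-1+s)=E(m+sq,n-1)\leq E(m+1+j,n-1)=1 .
\]
Lemma \ref{L2} now gives $E(m+j,n-1)=1$.
\end{proof}

Our main example is a $p$-group $K=HA$ with $W=H$, where $W_m=\gamma_{m+1}(G,A)$ by Lemma \ref{L0}. In this situation, for $a\in A$ and $g\in G$ we have $\gamma_i(\langle a,[a,g]\rangle)\leq W_i$ when $i\geq2$. So \eqref{H2} gives
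\begin{equation}\label{H3}
[a^{p^u},g]\equiv[a,g]^{p^u}\quad\mathrm{mod}\ \ W_2^{p^u}\textstyle\prod_{t=1}^uW_{p^t}^{\,p^{u-t}} .
\end{equation}

\begin{lemma}\label{L3}
Let $q=p-1$. Then $W$ descends from $n$ in each of the following cases:
\begin{description}
\item[(a)] $W$ is generated by elements of order dividing $p^n$;
\item[(b)] $K=HA$, $W=H$, and $A$ is generated by elements of order dividing $p^n$.
\end{description}
\end{lemma}

\begin{proof}
Let $u\geq n$. In both cases $W$ is generated by elements $w$ with $w^{p^u}\in R(1,u)$. This is clear in (a). In (b), the identity $[g,ab]=[g,a][g^a,b]$ shows that $H$ is generated by the commutators $[a,g]$ with $a^{p^n}=1$. The modulus in \eqref{H3} lies in $R(1,u)$, because $p^t\geq1+t(p-1)$, so these commutators have the required property.

By Lemma \ref{L1} it follows that $W^{p^u}\leq R(1,u)$, and so
\[
E(1,u)=R(1,u)=[E(1,u),K]\,E(p,u-1).
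\]
As $K$ is nilpotent, $E(1,u)=E(p,u-1)$. Taking commutators with $K$ repeatedly, we obtain $E(m,u)=E(m+p-1,u-1)$ for all $m\geq1$.
\end{proof}

\begin{cor}\label{C1}
Let $q=p-1$, and assume (a) or (b) of Lemma \ref{L3}. If $[\Omega_s(W_{k-1}),{}_jK]=1$ and $j<s(p-1)$, then $E(1,n+r)=1$ and $W_{\lambda+1}=1$.
\end{cor}

\begin{proof}
Proposition \ref{P1}, with $m_0=k-1$, gives $E(c,n-1)=1$. Since $(r+1)(p-1)\geq c-1$, we have
\[
E(1,n+r)=E(1+(r+1)(p-1),n-1)=1 .
\]
Next put $d=hs-n+1\geq1$ and $m=k-1+\max\{0,j-d(p-1)\}$. Then $m+d(p-1)\geq c$, so $E(m,hs)=E(m+d(p-1),n-1)=1$. Lemma \ref{L2} yields $W_{m+hj}=1$, and $m+hj=\lambda+1$.
\end{proof}

To bound $\exp A$ in terms of $\exp H$ we take $q$ as large as Lemma \ref{L1} permits.

\begin{prop}\label{P2}
Suppose that $K=HA$ is a $p$-group and that the action has type $(k,j,s)$. Let $e\geq0$ satisfy $p^{e+1}\geq c$ and $j<s(p-1)(p^{e+1}-j)$. Then $\exp A\leq p^e\exp H$.
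\end{prop}

\begin{proof}
Let $\exp H=p^n$. If $n=0$ then $A=1$, so let $n\geq1$. Take $W=H$, $m_0=p^{e+1}-j$ and $q=m_0(p-1)$. Then $m_0\geq k-1$, $j<sq$, and $W$ descends from $n$. By Proposition \ref{P1}, $E(p^{e+1},n-1)=1$.

For $a\in A$ and $g\in G$, \eqref{H3} gives
\[
[a^{p^{n+e}},g]\in\prod_{t=0}^{n+e}W_{p^t}^{\,p^{n+e-t}} .
\]
The factors with $t\leq e$ are trivial. If $t=e+1+i$ with $0\leq i\leq n-1$, then $p^t\geq p^{e+1}(1+i(p-1))\geq p^{e+1}+iq$, so the corresponding factor lies in $E(p^{e+1},n-1)=1$. Hence $a^{p^{n+e}}=1$.
\end{proof}

We are ready to prove the bounds stated in the introduction.

\begin{proof}[Proof of Theorem \ref{main1}]
If $p=2$, then $s>j\geq1$. So $K$ is a $p$-group by Lemma \ref{L0}. We may assume that $A\neq1$, and we take $q=p-1$.

(i) Let $W=\Omega_i(H)$. Then $W_{k-1}\leq\gamma_k(G,A)$, and Corollary \ref{C1} in case (a) gives $W^{p^{i+r}}\leq E(1,i+r)=1$.

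(ii) The action of a subgroup of $A$ again has type $(k,j,s)$, so we may assume that $A=\Omega_i(A)$. With $W=H$, Corollary \ref{C1} in case (b) gives $E(1,i+r)=1$. By \eqref{H3}, $[a^{p^{i+r}},g]\in E(1,i+r)$ for all $a\in A$ and $g\in G$. Hence $a^{p^{i+r}}=1$.

(iii) If $\exp A=p^n$, then in the same way $H^{p^{n+r}}\leq E(1,n+r)=1$. The other inequality is Proposition \ref{P2} with $e=\ell$, which applies since $p^{\ell+1}\geq c>j$.

(iv) With $W=H$ we have $[G,{}_{\lambda+1}K]=W_{\lambda+1}=1$. Thus $\gamma_{\lambda+1}(A)$ centralizes $G$, and so is trivial. A commutator $[x_1,\dots,x_{\lambda+1}]$ with entries in $H\cup A$ lies in $W_{\lambda+1}$ if some entry is in $H$, and in $\gamma_{\lambda+1}(A)$ otherwise. Therefore $\gamma_{\lambda+1}(K)=1$.
\end{proof}

\begin{proof}[Proof of the inequality in Theorem \ref{main3}]
The maximality of $\mu$ gives $p^{\mu+1}\geq c$ and $j<p^{\mu+1}-p^\mu$. Hence $(p-1)(p^{\mu+1}-j)>(p-1)p^\mu>j$, and Proposition \ref{P2} applies with $e=\mu$ and $s=1$.
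\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Take $K=P$ and $W=\Omega_i(P)$, so that $W_k\leq\gamma_k(P)$. The first statement is Corollary \ref{C1} in case (a), with $k+1$ in place of $k$. The second is Theorem \ref{main1} (iii) for $G=P$ and $A=\operatorname{Inn}(P)$, an action of type $(k,j,s)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor3}]
A $p$-element in the image of $\gamma_k(G,A)$ in $G/\Op_{p'}(G)$ has a preimage of the same order in $\gamma_k(G,A)$. So the induced action on this quotient has type $(k,j,s)$. By Theorem \ref{main1}, the image $A_p$ of $A$ in $\Aut(G/\Op_{p'}(G))$ and the image $H_p$ of $H$ in $G/\Op_{p'}(G)$ are $p$-groups satisfying (i)--(iv). The subgroups $\Op_{p'}(G)$ intersect trivially, so $A$ and $H$ embed in $\prod_pA_p$ and $\prod_pH_p$. Both embeddings are onto, by comparison of orders.
\end{proof}

\begin{rem}
When $G$ and $A$ are $p$-groups, the bounds of Theorems \ref{main1} and \ref{main3} hold under a weaker assumption. It is enough that $[N,{}_jK]=1$ for each normal subgroup $N$ of $GA$ which lies in $\gamma_k(G,A)$ and has exponent dividing $p^s$. Indeed, for $q\leq m(p-1)$ we have
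\[
\gamma_p(E(m,u))\leq[E(m,u),{}_{m(p-1)}K]\leq E(m+q,u)\leq E(m,u+1).
\]
So $E(m,u)/E(m,u+1)$ has class less than $p$ and is generated by elements of order dividing $p$, whence its exponent divides $p$. The subgroup $E(m,u)$ in the proof of Lemma \ref{L2} therefore has exponent dividing $p^s$, and it is normal in $GA$ in each application.
\end{rem}

\section{$p$-central action, cyclotomic modules and wreath products}

Let $D$ be an indeterminate and put
\[
\Phi_n=\frac{(1+D)^{p^n}-1}{D}=\sum_{i\geq0}\binom{p^n}{i+1}D^i .
\]
Most of our examples come from two constructions.

\medskip
{\bfseries The affine action.} Let $V$ be a $\mathbb Z[D]$-module of finite $p$-power order, generated by an element $v$ with $\Phi_nv=0$. Let $G=V\oplus\langle g\rangle$, where $g$ has the same order as $v$. Let $\sigma$ and $\tau$ be the automorphisms of $G$ which act on $V$ as $1+D$ and satisfy $g^\sigma=g$, $g^\tau=g+v$. Both have order dividing $p^n$, and $\langle\sigma,\tau\rangle\cong V\rtimes\langle\sigma\rangle$. For $A=\langle\sigma,\tau\rangle$, and also for $A=\langle\tau\rangle$, we have $\gamma_m(G,A)=D^{m-2}V$ when $m\geq2$. In particular $H=V$, and the action has type $(k,j,s)$ provided that $D^j\Omega_s(D^{k-2}V)=0$.

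\medskip
{\bfseries The wreath action.} Let $P=\langle x,y\rangle$ be a finite $p$-group with $x^{p^n}=y^{p^n}=1$. Let $G=P\wr C_{p^2}$, with base group $B$, and let $A$ be generated by conjugation by $(x,y,1,\dots,1)$. Then $|A|\leq p^n$, and $K$ acts on $G$ through conjugation by elements of $B$, so $\gamma_k(G,A)\leq\gamma_{k-1}(B)$. Hence the action has type $(k,j,s)$ provided that
\begin{equation}\label{W}
\Omega_s(\gamma_{k-1}(P))\leq\Zc_j(P).
\end{equation}
Moreover $\Omega_n(H)$ contains $(x^{-1},y^{-1},x,y,1,\dots,1)$ and its cyclic shifts. So $\Omega_n(H)$ projects onto $P$.

\medskip
The extremal modules are built from the power series $1/\Phi_n=\sum_i\beta_iD^i\in\mathbb Q_p[[D]]$.

\begin{lemma}\label{L4}
For all $u\geq0$ we have $\nu(\beta_{u(p-1)})=-n-u$.
\end{lemma}

\begin{proof}
Adjoin to $\mathbb Q_p$ an element $\pi$ with $\pi^{p-1}=p$. For $0\leq i<p^n$, the coefficient of $T^i$ in $p^{-n}\Phi_n(\pi T)$ has valuation $i/(p-1)-\nu(i+1)$. This is zero for $i=0$ and $i=p-1$, and positive otherwise. Hence $p^{-n}\Phi_n(\pi T)\equiv1+\varepsilon T^{p-1}$ modulo $\pi$, with $\varepsilon$ a unit. Its inverse $\sum_ip^n\beta_i\pi^iT^i$ is thus congruent to $\sum_u(-\varepsilon)^uT^{u(p-1)}$, and so $p^{n+u}\beta_{u(p-1)}$ is a unit.
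\end{proof}

\begin{lemma}\label{L5}
Given $k,j,s$ and $n$, there is a $\mathbb Z[D]$-module $V$ of finite $p$-power order, generated by an element $v$ with $\Phi_nv=0$, such that
\begin{enumerate}
\item $D^j\Omega_s(D^{k-2}V)=0$;
\item $v$ has order at least $p^{n+r}$ modulo $D^{c-1}V$;
\item $D^{\lambda-1}v\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $t=k-2+(h+1)j$ and $Q=\mathbb Q_p[D]/(D^t)$. Let $\Lambda$ be the $\mathbb Z_p$-span of the elements $p^{-f(i)}D^i$, $0\leq i<t$, where
\[
f(i)=s\,\max\{0,\lfloor(i-k+2)/j\rfloor\}.
\]
As $f$ is non-decreasing, $D\Lambda\subseteq\Lambda$. Let $V$ be the submodule of $Q/\Lambda$ generated by $v=1/\Phi_n+\Lambda$. It is a finite $p$-group, and $\Phi_nv=0$ because $1\in\Lambda$.

1. For $i\geq k-2$ we have $f(i+j)=f(i)+s$. So if $z\in D^{k-2}Q$ and $p^sz\in\Lambda$, then $D^jz\in\Lambda$.

2. Since $r(p-1)\leq c-2$, we have $f(r(p-1))=0$. On the other hand, the coefficient of $D^{r(p-1)}$ in $1/\Phi_n$ has valuation $-n-r$ by Lemma \ref{L4}. Hence $p^{n+r-1}/\Phi_n\notin\Lambda+D^{c-1}Q$.

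3. Let $d=hs-n+1$. If $j\leq d(p-1)$, then $\lambda=k-2+hj$. The coefficient of $D^{\lambda-1}$ in $D^{\lambda-1}/\Phi_n$ has valuation $-n$, whereas $f(\lambda-1)=s(h-1)<n$. If $j>d(p-1)$, then $\lambda-1+d(p-1)=t-1$. The coefficient of $D^{t-1}$ in $D^{\lambda-1}/\Phi_n$ has valuation $-n-d=-hs-1$, whereas $f(t-1)=hs$. In both cases $D^{\lambda-1}/\Phi_n\notin\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
(i) By Theorem \ref{main1}, it suffices to find actions which reach the bounds. Take $V$ from Lemma \ref{L5}; its affine actions have type $(k,j,s)$. The group $A=\langle\sigma,\tau\rangle=\Omega_n(A)$ has exponent at least $p^{n+r}$ and class at least $\lambda$. For $A=\langle\tau\rangle$ we have $|A|\leq p^n$ and $\exp H\geq p^{n+r}$, and $K$ has class at least $\lambda$. This settles parts (ii) and (iv) of Theorem \ref{main1}, and the right-hand inequality in (iii).

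For the left-hand inequality, let $A=\langle1+D\rangle$ act on the additive group $G=\mathbb F_p[D]/(D^c)$, as in the example of \cite[Section 1]{Gue}. Then $\gamma_{c+1}(G,A)=0$, so the action has type $(k,j,s)$. Here $\exp H=p$ and $|A|=p^{\ell+1}$. This example needs no restriction on $j$.

Now let $P=V\rtimes\langle x\rangle$, where $x$ has order $p^n$ and acts as $1+D$. It is generated by the elements $x$ and $xv$, of order $p^n$, and $\gamma_m(P)=D^{m-1}V$ for $m\geq2$. The quotient $P/\gamma_c(P)$ satisfies \eqref{W} and has exponent at least $p^{n+r}$. So its wreath action has $\exp\Omega_n(H)\geq p^{n+r}$, which settles part (i) of Theorem \ref{main1}.

The group $P$ has class at least $\lambda$. If it satisfies \eqref{W}, then its wreath action gives a group $H$ of class $\lambda$. For $k\geq3$, condition \eqref{W} is part 1 of Lemma \ref{L5}.

It remains to check \eqref{W} when $k=2$ and $j\leq p-1$. Here $r=0$, so Corollary \ref{C1}, applied to the affine action, gives $p^{n-t}D^{t(p-1)}V=0$ for $0\leq t\leq n$. Putting $n'=\max\{0,n-s\}$, we deduce that $p^s\Phi_{n'}V=0$. Suppose that $(\rho w)^{p^s}=1$, with $\rho\in\langle x\rangle$ and $w\in V$. Then $\rho$ is a power of $x^{p^{n'}}$, so
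\[
(\rho-1)V\subseteq D\Phi_{n'}V\subseteq D\,\Omega_s(V).
\]
As $D^j\Omega_s(V)=0$, this shows that $\rho\in\Zc_j(P)$. We also have
\[
\sum_{i\geq0}\binom{p^s}{i+1}(\rho-1)^iw=0 .
\]
The terms with $1\leq i<p-1$ vanish because their coefficients are divisible by $p^s$. Those with $i\geq p-1$ lie in $D^j\Omega_s(V)=0$. Thus $p^sw=0$, and $w\in\Zc_j(P)$, as required.

(ii) It is enough to treat $k=2$. Let $\zeta$ be a primitive $p$th root of unity, and let $V=\mathbb Z[\zeta]/(p^e)$ with $e>s$. Put $v=1$ and let $D$ act as $\zeta-1$. Then $\Phi_1v=0$ and $D^{p-1}V=pV$, so $D^j\Omega_s(V)=0$, and the affine actions have type $(2,j,s)$. The group $\langle\sigma,\tau\rangle$ is generated by two elements of order $p$, and has exponent at least $p^e$ and class $e(p-1)$. The group $A=\langle\tau\rangle$ has order $p$, while $\exp H=p^e$.

Next let $P=V\rtimes\langle x\rangle$, where $x$ has order $p^{s+1}$ and acts as $\zeta$; this is a finite version of an example in \cite[Section 2]{GW}. Every element outside $V\times\langle x^p\rangle$ has order $p^{s+1}$. Hence $\Omega_s(P)=\Omega_s(V)\times\langle x^p\rangle\leq\Zc_j(P)$. The wreath action of $P=\langle x,xv\rangle$ therefore has type $(2,j,s)$. Here $|A|\leq p^{s+1}$, and $\Omega_{s+1}(H)$ has exponent at least $p^e$ and class at least $e(p-1)$.
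\end{proof}

\begin{proof}[Proof that equality occurs in Theorem \ref{main3}]
If $\mu=\ell$, we can use the action on $\mathbb F_p[D]/(D^c)$ above. Otherwise $\mu\geq1$ and $j\geq(p-1)t$, where $t=p^{\mu-1}$. We construct an action of type $(2,j,1)$, and hence of type $(k,j,1)$, with $\exp A\geq p^\mu\exp H$.

Let $D=\zeta-1$ and $V=\mathbb Z[\zeta]/(p^2D)$, so that $v=1$ has order $p^3$. Let $P=V\rtimes\langle x\rangle$, where $x$ has order $p^2$ and acts as $\zeta$. All elements outside $V\times\langle x^p\rangle$ have order $p^2$. So the normal subgroup $N_0=DV\rtimes\langle x\rangle$ has exponent $p^2$, and $\Omega_1(N_0)=pDV\times\langle x^p\rangle$ is an elementary abelian subgroup of $\Zc_{p-1}(P)$.

Let $L=P\wr\langle\alpha\rangle$, with $\alpha$ of order $t$, and let $N=N_0^{\times t}$, a normal subgroup of $L$ of exponent $p^2$. The group $\Omega_1(N)$ has an $L$-invariant series with $p-1$ elementary abelian factors, all centralized by the base group. On each of them $(\alpha-1)^t=0$. Hence $\Omega_1(N)\leq\Zc_j(L)$. The elements
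\[
a=(v,1,\dots,1)\,\alpha,\qquad b=(xv,1,\dots,1)\,\alpha
\]
are congruent modulo $N$, and have orders $p^3t=p^{\mu+2}$ and $p^2t=p^{\mu+1}$ respectively.

Inside $L\wr C_p$, consider $G=N\wr C_p$ and $z=(a,b,\dots,b)$. The element $z$ normalizes $N^{\times p}$ and commutes with $C_p$ modulo $N^{\times p}$, so it induces an automorphism of $G$. Let $A$ be generated by this automorphism. Then $H\leq N^{\times p}$, so $\exp H\leq p^2$. Since $K$ acts on $N^{\times p}$ through $L^{\times p}$, the action has type $(2,j,1)$. Finally $z^{p^{\mu+1}}=(a^{p^{\mu+1}},1,\dots,1)$ does not commute with $C_p$. Hence $|A|\geq p^{\mu+2}\geq p^\mu\exp H$.
\end{proof}

\begin{rem}
The normal closures in the definition of type are needed. One cannot replace $\gamma_k(G,A)$ by $[G,{}_{k-1}A]$ when $k\geq3$, nor $K$ by $A$ when $j\geq2$.

To see this, put $t=p^e$, and let $S$ be the free associative $\mathbb F_p$-algebra on $X_1,\dots,X_t$ modulo the monomials with a repeated letter. Let $U$ be the group generated by the units $1+X_i$, and let $G=U\rtimes C_t$, where $C_t$ permutes the letters cyclically. Conjugation by $1+X_1$ generates a group $A$ of order $p$. The ideal generated by $X_1$ has square zero, so $[G,A,A,A]=1$. Modulo this ideal, however, $H$ contains $w=(1+X_2)\cdots(1+X_t)$, and $(w-1)^{t-1}\neq0$. Thus $\exp H\geq p^e$, with $e$ arbitrary.
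\end{rem}

\end{document}
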